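\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\CC}{\mathcal{C}_\Lambda}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}

\title{On cluster-tilted algebras and the Laurent phenomenon for Caldero-Chapoton algebras}
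\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite-dimensional basic algebra $\Lambda$ is the endomorphism algebra of a cluster-tilting object in a Hom-finite triangulated category if and only if $\Lambda$ is Gorenstein of dimension at most one and the Serre functor of its singularity category acts on the simple modules as the third shift, up to an automorphism of the quiver. This is a converse to a theorem of Keller and Reiten. When the automorphism is trivial, we show that the Caldero-Chapoton algebra of $\Lambda$ has the Laurent phenomenon with respect to all of its clusters. Furthermore, for quivers without loops and with principal coefficients, we show that these are the only algebras for which the Laurent phenomenon holds.
\end{abstract}

\maketitle

\section{Introduction}

By work of Caldero-Chapoton \cite{CC} and Derksen-Weyman-Zelevinsky \cite{DWZ}, the cluster variables of a skew-symmetric cluster algebra are generating functions for Euler characteristics of quiver Grassmannians. Their formula makes sense for the representations of any basic algebra $\Lambda$. Cerulli Irelli, Labardini-Fragoso and Schr\"oer \cite{CLS} used it to define the \emph{Caldero-Chapoton algebra} $\mathcal A_\Lambda$ and its \emph{clusters}. They say that $\mathcal A_\Lambda$ has the \emph{Laurent phenomenon} if its elements are Laurent polynomials in every $E$-rigid cluster.

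Labardini-Fragoso and Velasco \cite{LV} found a family with this property beyond ordinary cluster algebras. It comes from polygons with an orbifold point, and it realizes generalized cluster algebras of Chekhov-Shapiro. Labardini-Fragoso and Mou \cite{LM} extended the realization of cluster monomials to unpunctured surfaces with orbifold points of order $3$. All these algebras are Jacobian, and a finite-dimensional Jacobian algebra is the endomorphism algebra of a cluster-tilting object in a $2$-Calabi-Yau category \cite{Am}. This suggests two questions. Which algebras have the Laurent phenomenon? And which algebras come from a cluster-tilting object?

For the second question, necessary conditions have been known since 2007. Keller and Reiten \cite{KR} proved that the endomorphism algebra of a cluster-tilting object in a $2$-Calabi-Yau category is Gorenstein of dimension at most one and has a $3$-Calabi-Yau singularity category. Koenig and Zhu \cite{KZ} obtained the Gorenstein property without the Calabi-Yau hypothesis. Converses are known for special classes, namely for monomial algebras \cite{GE} and, in terms of twisted periodicity, for self-injective algebras \cite{JM}.

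Let $\Lambda$ be a finite-dimensional basic $\mathbb C$-algebra with quiver $Q$ and simple modules $S_1,\dots,S_n$. Our first result answers the second question.

\begin{theorem}\label{T1}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda$ is the endomorphism algebra of a cluster-tilting object $T$ in a Hom-finite Krull-Schmidt triangulated $\mathbb C$-category.
\item[(ii)] $\Lambda$ is Gorenstein of dimension at most one, and there is an automorphism $\pi$ of $Q$ such that the Serre functor of $D_{\rm sg}(\Lambda)$ sends $S_{\pi k}$ to $S_k[3]$ for every vertex $k$.
\end{enumerate}
Given $\pi$ as in {\rm (ii)}, the category can be chosen so that $D\Hom(T_k,-)\cong\Hom(-,T_{\pi k}[2])$ for all $k$.
\end{theorem}

In particular, every algebra that satisfies the two conditions of Keller and Reiten comes from a cluster-tilting object. Our second result says that, for quivers without loops, the first question is the case $\pi={\rm id}$ of the second. Let $C_Q$ be the skew-symmetric matrix of $Q$, and let $\mathcal A^{\rm pr}_\Lambda$ be the Caldero-Chapoton algebra with principal coefficients.

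\begin{theorem}\label{T2}
Consider the following conditions.
\begin{enumerate}
\item[(a)] $\mathcal A^{\rm pr}_\Lambda$ has the Laurent phenomenon.
\item[(b)] For every representation $M$ and every vertex $k$,
\[
\hom(S_k,M)-\ext^1(S_k,M)-\hom(M,S_k)+\ext^1(M,S_k)=(C_Q\,\dv M)_k .
\]
\item[(c)] Condition {\rm (ii)} of Theorem \ref{T1} holds with $\pi={\rm id}$.
\item[(d)] Condition {\rm (i)} of Theorem \ref{T1} holds with $D\Hom(T_k,-)\cong\Hom(-,T_k[2])$ for all $k$.
\end{enumerate}
Then {\rm (b)}, {\rm (c)} and {\rm (d)} are equivalent, and they imply {\rm (a)}. If $Q$ has no loops, all four conditions are equivalent. If moreover $C_Q$ is invertible, they are also equivalent to the Laurent phenomenon for $\mathcal A_\Lambda$.
\end{theorem}

So, in the absence of loops, the Laurent phenomenon forces a cluster category to exist. The clusters in (a) need not be reachable by mutations. Some coefficients are needed for the converse, see Example \ref{E2}.

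Two limitations should be stated. We do not know whether (a) implies (b) when $Q$ has loops. Also, the categories that we construct are $2$-Calabi-Yau only up to a twist, and we do not decide when the twist can be removed.

The main new steps are the construction of a category from condition (ii) and the implication from (a) to (b). For $2$-Calabi-Yau tilted algebras, identity (b) is due to Palu \cite{P1}, and (a) can be deduced from his multiplication formula \cite{P2}. Our dg algebra is modelled on the Ginzburg algebra, see \cite{KY}, although there is no potential at our disposal. The passage from it to a cluster category follows Amiot \cite{Am}. Proposition \ref{necessary} is the Auslander-Reiten $4$-angle of Iyama-Yoshino \cite{IY}, and Proposition \ref{mult} is a twisted form of the formulas of Palu and Keller-Plamondon-Qin \cite{P2,KPQ}. We prove these statements because the cited versions assume a Serre functor or the Calabi-Yau property.

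The paper is organized as follows. Sections \ref{S2} and \ref{S3} contain the background. In Section \ref{S4} we introduce a symmetry of the simple modules and compare it with conditions (i), (ii) and (b). In Section \ref{S5} we use this symmetry to build a dg algebra, and in Section \ref{S6} we prove Theorem \ref{T1}. Sections \ref{S7} and \ref{S8} prove the two directions of Theorem \ref{T2}. Section \ref{S9} contains examples.

\section{Background}\label{S2}

\subsection{Basic algebras}
The quiver $Q$ has vertices $1,\dots,n$ and arrows $a\colon t(a)\to h(a)$. Paths are composed from right to left. We write $\Lambda=\mathbb C\langle\langle Q\rangle\rangle/I$, where $\m^N\subseteq I\subseteq\m^2$ for the arrow ideal $\m$ and some $N$. The matrix $C_Q=(c_{ij})$ is given by
\[
c_{ij}=|\{a\colon j\to i\}|-|\{a\colon i\to j\}|.
\]
Modules are finite-dimensional, and a \emph{representation} is a left module. We write $D$ for the $\mathbb C$-dual, and $\hom$, $\ext^j$ for the dimensions of $\Hom$, $\Ext^j$. The simple module at $k$ is denoted by $S_k$ on either side. We shall use Auslander's theorem: if $\hom(X,M)=\hom(X',M)$ for all $M$, then $X\cong X'$; see \cite{Bo}.

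\subsection{Singularity categories}
We say that $\Lambda$ is \emph{Gorenstein of dimension at most one} if $\Lambda$ has injective dimension at most one on both sides. In this case the Gorenstein projective modules are the submodules of projective modules, and they are closed under the transpose $\Tr$. Their stable category is equivalent to the singularity category $D_{\rm sg}(\Lambda)$ of left modules. This category is Hom-finite and has a Serre functor $\mathbb S$. If $M$ is Gorenstein projective and $j\geq1$, then $\Ext^j(M,N)=\Hom_{D_{\rm sg}}(M,N[j])$. See \cite{Bu}.

\subsection{Cluster-tilting objects}
Let $\T$ be a Hom-finite Krull-Schmidt triangulated category. An object $T=T_1\oplus\dots\oplus T_n$ is \emph{cluster-tilting} if $\Hom(T,T[1])=0$ and every object is the cone of a morphism in $\add T$. Suppose that $\End(T)=\Lambda$, and put $F=\Hom(T,-)$.

By \cite{KZ}, the functor $F$ induces an equivalence from $\T/(T[1])$ to the category of right $\Lambda$-modules, the injective modules are the images of the objects of $\add T[2]$, and $\Lambda$ is Gorenstein of dimension at most one. No nonzero morphism to $T[2]$ factors through $\add T[1]$. Hence $F\circ[2]$ is an equivalence from $\add T$ to the injective modules, and there is a permutation $\pi$ with
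\begin{equation}\label{perm}
\Hom(-,T_{\pi k}[2])\cong D\Hom(T_k,-).
\end{equation}
Composing $F\circ [2]$ with the inverse Nakayama functor gives an autoequivalence of $\add T$ that sends $T_{\pi k}$ to $T_k$. So $\pi$ is induced by an automorphism of $Q$. We call $\pi$ the \emph{permutation of $T$}.

\section{$E$-invariant and Caldero-Chapoton functions}\label{S3}

We follow \cite{CLS}. For a representation $M$ put
\[
g_k(M)=\ext^1(S_k,M)-\hom(S_k,M),\qquad h_k(M)=\ext^1(M,S_k)-\hom(M,S_k).
\]
A \emph{decorated representation} is a pair $\mathcal M=(M,v)$ with $v\in\mathbb N^n$. Its \emph{$g$-vector} is $g(\mathcal M)=g(M)+v$. For $\mathcal N=(N,w)$ set
\[
E(\mathcal M,\mathcal N)=\hom(M,N)+\dv M\cdot g(\mathcal N).
\]
The Auslander-Reiten formulas give
\begin{equation}\label{AR}
\begin{split}
\dv M\cdot g(M)&=\hom(\tau^{-}M,M)-\hom(M,M),\\
\dv M\cdot h(M)&=\hom(M,\tau M)-\hom(M,M).
\end{split}
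\end{equation}

The \emph{Caldero-Chapoton function} of $\mathcal M$, with principal coefficients, is
\[
\CC(\mathcal M)=\mathbf x^{g(\mathcal M)}\sum_{\mathbf e\in\mathbb N^n}\chi(\Gr_{\mathbf e}(M))\,\mathbf y^{\mathbf e}\,\mathbf x^{C_Q\mathbf e}.
\]
It takes direct sums to products. The algebra $\mathcal A^{\rm pr}_\Lambda$ is generated over $\mathbb C[\mathbf y^{\pm}]$ by these functions. Setting $\mathbf y=1$ gives the algebra $\mathcal A_\Lambda$ of \cite{CLS}.

\begin{definition}
A \emph{cluster} is a set of $n$ pairwise non-isomorphic indecomposable decorated representations $Z_1,\dots,Z_n$ with $E(Z_i,Z_j)=0$ for all $i,j$. The algebra $\mathcal A^{\rm pr}_\Lambda$ has the \emph{Laurent phenomenon} if, for every cluster,
\[
\mathcal A^{\rm pr}_\Lambda\subseteq\mathbb C[\mathbf y^\pm][\CC(Z_1)^{\pm},\dots,\CC(Z_n)^{\pm}].
\]
The definition for $\mathcal A_\Lambda$ is obtained by setting $\mathbf y=1$.
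\end{definition}

Clusters are the dense orbits of the $E$-rigid component clusters of \cite{CLS}. They correspond to basic two-term silting complexes \cite{AIR}, and this has the following consequences.

\begin{lemma}[\cite{AI,AIR}]\label{silting}
Let $Z$ be the direct sum of the members of a cluster.
\begin{enumerate}
\item If $E(\mathcal M,\mathcal M)=0$ and $g(\mathcal M)=g(Z_i)$, then $\mathcal M\cong Z_i$.
\item If $E(Z,\mathcal M)=0=E(\mathcal M,Z)$, then $\mathcal M\in\add Z$.
\end{enumerate}
\end{lemma}

\section{A symmetry of the simple modules}\label{S4}

In this section we work in the category of projective right modules. For a vertex $k$ put
\[
F_k^-=\bigoplus_{h(a)=k}e_{t(a)}\Lambda,\qquad F_k^+=\bigoplus_{t(b)=k}e_{h(b)}\Lambda .
\]
The arrows define maps $\alpha_k\colon F_k^-\to e_k\Lambda$ and $\beta_k\colon e_k\Lambda\to F_k^+$. A map $\gamma$ is a \emph{pseudo-kernel} of $\alpha$ if $\alpha\gamma=0$ and every map annihilated by $\alpha$ factors through $\gamma$. \emph{Pseudo-cokernels} are defined dually.

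\begin{definition}
Let $\pi$ be an automorphism of $Q$. We say that $\Lambda$ is \emph{$\pi$-balanced} if for every $k$ there is a map $\gamma\colon F^+_{\pi k}\to F_k^-$ that is both a pseudo-kernel of $\alpha_k$ and a pseudo-cokernel of $\beta_{\pi k}$.
\end{definition}

For a Jacobian algebra and $\pi={\rm id}$, the second derivatives of the potential provide such maps.

Let $\kappa_k\colon G_k\to F_k^-$ be a minimal pseudo-kernel of $\alpha_k$, and let $\lambda_k$ be a minimal pseudo-cokernel of $\beta_k$. Both are radical maps. Write $(-)^*=\Hom_\Lambda(-,\Lambda)$, and put
\[
X_k=\operatorname{coker}\lambda_k^*=\rad(\Lambda e_k),\qquad X_k'=\operatorname{coker}\kappa_k^*=\Tr\rad(e_k\Lambda).
\]
For a representation $M$ and a map $\gamma$ of projective right modules, $\rk_M\gamma$ denotes the rank of $\gamma\otimes_\Lambda M$.

\begin{lemma}\label{pair}
For vertices $k$ and $l$ the following are equivalent.
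\begin{enumerate}
\item Some map $F_l^+\to F_k^-$ is a pseudo-kernel of $\alpha_k$ and a pseudo-cokernel of $\beta_l$.
\item $\rk_M\kappa_k=\rk_M\lambda_l$ for every representation $M$.
\item $X_l$ and $X_k'$ are isomorphic up to projective summands.
\end{enumerate}
If $\Lambda$ is Gorenstein of dimension at most one, they are also equivalent to $\mathbb SS_l\cong S_k[3]$.
\end{lemma}

\begin{proof}
Two pseudo-kernels of the same map factor through each other, so they have the same rank on $M$. The same holds for pseudo-cokernels. Thus (1) implies (2).

We have
\[
\hom(X_l,M)=\dim (F_l^+\otimes M)-\rk_M\lambda_l,\qquad \hom(X_k',M)=\dim (G_k\otimes M)-\rk_M\kappa_k .
\]
If (2) holds, Auslander's theorem gives $X_l\oplus G_k^*\cong X_k'\oplus(F_l^+)^*$, which is (3).

Assume (3). Let $\gamma_0^*$ be a minimal projective presentation of the common non-projective part. By minimality, $\lambda_l\cong\gamma_0\oplus(P\to0)$ and $\kappa_k\cong\gamma_0\oplus(0\to P')$ for projective modules $P$ and $P'$. The map $\gamma_0\oplus(P\to0)\oplus(0\to P')$ goes from $F_l^+$ to $F_k^-$. It is $\lambda_l$ followed by a split monomorphism, and it is also a split epimorphism followed by $\kappa_k$. This gives (1).

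Now let $\Lambda$ be Gorenstein of dimension at most one. Then $X_l$ and $X'_k$ are Gorenstein projective, and $X_l\cong S_l[-1]$ in $D_{\rm sg}(\Lambda)$. Up to injective summands, $\tau X_k'$ is the cosyzygy of $S_k$. So for Gorenstein projective $M$ there are natural isomorphisms
\[
D\underline{\Hom}(X_k',M)\cong\Ext^1(M,\tau X_k')\cong\Ext^2(M,S_k)\cong\Hom_{D_{\rm sg}}(M,S_k[2]).
\]
Hence $\mathbb SX_k'\cong S_k[2]$, and (3) is equivalent to $\mathbb SS_l[-1]\cong S_k[2]$.
\end{proof}

Define the \emph{defect} of a representation $M$ by
\[
\delta(M)=g(M)+C_Q\,\dv M-h(M)\in\mathbb Z^n .
\]
Condition (b) of Theorem \ref{T2} says that $\delta$ vanishes identically.

\begin{lemma}\label{defect}
Condition {\rm (b)} holds if and only if $\Lambda$ is ${\rm id}$-balanced.
\end{lemma}

\begin{proof}
Computing with the first three terms of the minimal projective resolutions of the left and right simple modules at $k$, we get
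\begin{align*}
g_k(M)&=\dim (F_k^+\otimes M)-\dim M_k-\rk_M\lambda_k,\\
h_k(M)&=\dim (F_k^-\otimes M)-\dim M_k-\rk_M\kappa_k .
\end{align*}
Also $(C_Q\,\dv M)_k=\dim (F_k^-\otimes M)-\dim (F_k^+\otimes M)$. So $\delta_k(M)=\rk_M\kappa_k-\rk_M\lambda_k$, and Lemma \ref{pair} applies.
\end{proof}

\begin{proposition}\label{necessary}
If $\Lambda=\End(T)$ for a cluster-tilting object $T$ with permutation $\pi$, then $\Lambda$ is $\pi$-balanced.
\end{proposition}

\begin{proof}
Identify $\add T$ with the projective right modules. Choose triangles
\[
X\to F_k^-\xrightarrow{\alpha_k}T_k\to X[1],\qquad T''\xrightarrow{\beta}T'\to X\to T''[1],
\]
where $\beta$ is a radical map in $\add T$. Let $\gamma$ be the composite $T'\to X\to F_k^-$. Since $\Hom(T,T[1])=0$, the two triangles show that $\gamma$ is a pseudo-kernel of $\alpha_k$ and a pseudo-cokernel of $\beta$. It is a radical map because $\alpha_k$ is right minimal.

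The first triangle gives $F(X[1])\cong S_k$. The second then gives an exact sequence
\[
0\to S_k\to F(T''[2])\to F(T'[2]),
\]
whose last map is a radical map between injective modules. So $F(T''[2])$ is the injective envelope of $S_k$, which means that $T''\cong T_{\pi k}$. Moreover, every radical map from $F(T''[2])$ to an injective module factors through $F(\beta[2])$. Therefore $\beta$ is left almost split in $\add T$, and it is isomorphic to $(\beta_{\pi k},0)\colon T_{\pi k}\to F^+_{\pi k}\oplus T^+$ for some $T^+$. The projection onto $T^+$ factors through the radical map $\gamma$, so $T^+=0$.
\end{proof}

\section{$\Lambda$ as the cohomology of a dg algebra}\label{S5}

In this section and the next, $\Lambda$ is $\pi$-balanced. For every $k$, lift the entries of the map $\gamma$ to elements $\gamma_{ab}\in e_{t(a)}\m e_{h(b)}$. Here $a$ runs over the arrows with $h(a)=k$, and $b$ runs over those with $t(b)=\pi k$. Put
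\[
r_a=\sum_b\gamma_{ab}\,b\in e_{t(a)}Ie_{\pi h(a)},\qquad s_b=\sum_aa\,\gamma_{ab}\in e_{\pi^{-1}t(b)}Ie_{h(b)} .
\]
For every $k$ we then have the identity
\begin{equation}\label{syz}
\sum_{h(a)=k}a\,r_a=\sum_{t(b)=\pi k}s_b\,b .
\end{equation}

\begin{lemma}\label{span}
Each of the families $(r_a)$ and $(s_b)$ spans $I/(\m I+I\m)$.
\end{lemma}

\begin{proof}
Write an element of $Ie_{\pi k}$ as $x=\sum_bx_b\,b$. Modulo $I$, the row $(x_b)$ annihilates $\beta_{\pi k}$, so it factors through $\gamma$. Thus $x_b\equiv\sum_au_a\gamma_{ab}$ modulo $I$ for some elements $u_a$, and $x\equiv\sum_au_ar_a$ modulo $I\m$. The argument for the $s_b$ is symmetric.
\end{proof}

Add to $Q$ an arrow $a^*\colon\pi h(a)\to t(a)$ of degree $-1$ for every arrow $a$, and an arrow $t_k\colon\pi k\to k$ of degree $-2$ for every vertex $k$. The arrows of $Q$ have degree $0$. Let $\Gamma$ be the path algebra of this graded quiver, completed in each degree with respect to path length. Set $da=0$ and $da^*=r_a$. By Lemma \ref{span} and successive approximation, $d(\Gamma^{-1})=I$. Furthermore, each element of $\m I+I\m$ is the differential of an element of $\Gamma^{-1}$ whose terms have length at least two.

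Fix vertices $i$ and $j$. The $r_a$ that go from $i$ to $j$ are indexed by the arrows $j\to\pi^{-1}i$. The $s_b$ that go from $i$ to $j$ are indexed by the arrows $\pi j\to i$. These two sets have the same size because $\pi$ is an automorphism of $Q$. Two linear surjections from spaces of equal finite dimension onto the same space differ by an isomorphism. So Lemma \ref{span} provides a basis $(\varphi_b)$ of the span of the arrows $a^*\colon i\to j$, and elements $w_b\in e_j\Gamma^{-1}e_i$ whose terms have length at least two, such that
\[
d(\varphi_b+w_b)=s_b .
\]
Define
\[
dt_k=\sum_{h(a)=k}a\,a^*-\sum_{t(b)=\pi k}(\varphi_b+w_b)\,b ,
\]
and extend $d$ by continuity and the Leibniz rule. By \eqref{syz} we have $d^2=0$. So $\Gamma$ is a dg algebra, concentrated in non-positive degrees, with $H^0\Gamma=\Lambda$.

We work in the derived category of right dg $\Gamma$-modules, and put $P_i=e_i\Gamma$. For a perfect object $X$, let $[X]\in\mathbb Z^n$ have the coordinates $\sum_j(-1)^j\hom(X,S_i[j])$.

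\begin{proposition}\label{gor}
Each $S_k$ is perfect, and the cohomology of $\RHom(S_k,\Gamma)$ is the simple left module $S_{\pi k}$ in degree $3$. If $\pi={\rm id}$, then $[S_k]$ is the $k$-th column of $C_Q$.
\end{proposition}

\begin{proof}
The kernel of $P_k\to S_k$ is $K=\bigoplus_vv\Gamma$, where $v$ runs over all arrows of the graded quiver with head $k$. So the cone of $K\to P_k$ is a finite semi-free resolution of $S_k$. Counting its generators with signs gives the last assertion.

An element of $\RHom(S_k,\Gamma)$ is a pair $(x,\psi)$ with $x\in\Gamma e_k$ and $\psi\in\Hom_\Gamma(K,\Gamma)$. The pairs with $x=0$ and $\psi(v)=0$ for $v\ne t_k$ form a subcomplex $N$. It is isomorphic to $\Gamma e_{\pi k}[-3]$ through $\psi\mapsto\psi(t_k)$.

Write $dt_k=\sum_{v\neq t_k}v\,z_v$. The connecting map from the quotient complex to $N$ is
\[
(x,\psi)\longmapsto\pm x\,t_k+\sum_{v\ne t_k}\pm\psi(v)\,z_v .
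\]
The linear part of $z_a$ is $a^*$. The linear parts of the $z_{a^*}$ form a basis of the span of the arrows $b$ of $Q$ with tail $\pi k$, because the $\varphi_b$ form a basis. Hence the linear parts of $t_k$ and of the $z_v$ form a basis of the span of all arrows with tail $\pi k$.

By completeness, $t_k$ and the $z_v$ freely generate the submodule of $\Gamma e_{\pi k}$ formed by the paths of positive length. The connecting map is therefore injective with cokernel $S_{\pi k}[-3]$.
\end{proof}

\section{The cluster category of $\Lambda$}\label{S6}

Let $\D$ be the category of dg modules with finite-dimensional total cohomology. The heart of its standard t-structure is the category of right $\Lambda$-modules. By Proposition \ref{gor}, $\D\subseteq\per\Gamma$. We define
\[
\T=\per\Gamma/\D .
\]
An unadorned $\Hom$ is taken in $\per\Gamma$.

The highest nonzero cohomology of a perfect object is finitely generated over $\Lambda$, so it lies in $\D$. By descending induction, all cohomology modules of a perfect object are finite-dimensional, and all its truncations are perfect. In particular $\per\Gamma$ is Hom-finite.

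\begin{lemma}\label{dual}
There is an autoequivalence $\sigma$ of the category of right $\Lambda$-modules with $\sigma S_k\cong S_{\pi k}$, and there are isomorphisms
\[
D\Hom(U,X)\cong\Hom(X,\sigma U[3]),
\]
natural in the module $U$ and in the perfect object $X$.
\end{lemma}

\begin{proof}
For $U\in\D$ put $\nu U=D\RHom(U,\Gamma)$. Since $U$ is perfect, $D\Hom(U,X)\cong\Hom(X,\nu U)$. By Proposition \ref{gor}, $\nu S_k\cong S_{\pi k}[3]$, so $\nu$ preserves $\D$. Applying the duality twice shows that $\nu$ is fully faithful on $\D$. Its image contains a shift of every simple module, so it is an equivalence. The functor $\sigma=\nu[-3]$ permutes the simple modules and therefore preserves the heart.
\end{proof}

Call an object \emph{two-term} if it is the cone of a map in $\add\Gamma$. A perfect object $X$ is two-term if and only if
\begin{equation}\label{two}
H^jX=0\ \text{ for }j>0,\qquad\Hom(X,S_i[j])=0\ \text{ for }j\geq2\text{ and all }i .
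\end{equation}
Indeed, suppose that $X$ has no positive cohomology. Choose $P\to X$ that induces a projective cover of $H^0X$, and let $X_1$ be its cocone. Then $X_1$ has no positive cohomology, and $\Hom(X_1,S_i[j])\cong\Hom(X,S_i[j+1])$ for $j\ge0$. Under \eqref{two}, a second step produces an object with no maps to any $S_i[j]$, which must be zero. The same procedure shows that every perfect object is an iterated extension of shifts of the $P_i$.

If $L$ is two-term and $U$ is a module, Lemma \ref{dual} gives
\begin{equation}\label{van}
\Hom(U,L[j])=0\qquad\text{for }j\leq1 .
\end{equation}

\begin{lemma}\label{homs}
Let $L$ and $M$ be two-term. Then $\Hom_\T(M,L)=\Hom(M,L)$. The space $\E(M,L)=\Hom_\T(M,L[1])$ equals $\Hom(\tau_{\leq-1}M,L[1])$, and there is a natural exact sequence
\[
0\to\Hom(M,L[1])\to\E(M,L)\xrightarrow{\ p\ }\Hom(H^0M,L[2])\to0 .
\]
\end{lemma}

\begin{proof}
Every morphism to $M$ with cone in $\D$ induces an isomorphism on $\tau_{\le a}$ for $a\ll0$. So $\Hom_\T(M,L[s])$ is the direct limit of the spaces $\Hom(\tau_{\leq a}M,L[s])$ as $a\to-\infty$. By \eqref{van}, the transition map from $a$ to $a-1$ is bijective when $a+s\leq0$. This gives the first two assertions. The sequence comes from the triangle $\tau_{\le-1}M\to M\to H^0M$, together with \eqref{van} and $\Hom(M,L[2])=0$.
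\end{proof}

If $M$ has no positive cohomology and $U$ is a quotient of $H^0M$, we write $M_U$ for the cocone of $M\to U$. It has no positive cohomology either, $H^0M_U$ is the kernel of $H^0M\to U$, and $M_U\cong M$ in $\T$.

Let $L$ and $M$ be two-term and let $\xi\in\E(M,L)$. Given a quotient $U=H^0M/K$, consider the triangle $\tau_{\le-1}M\to M_U\to K$. It shows that $\xi$ extends to $M_U$ if and only if $p(\xi)$ vanishes on $K$. The extension is then unique by \eqref{van}.

Again by \eqref{van}, the functor $\Hom(-,L[2])$ is left exact on modules. So there is a largest submodule $K_\xi$ on which $p(\xi)$ vanishes. Put $C_\xi=H^0M/K_\xi$. Then $p(\xi)$ induces a map $\eta\colon C_\xi\to L[2]$ that is nonzero on every nonzero submodule. Define $E_\xi$ by the triangle
\[
L\to E_\xi\to M_{C_\xi}\to L[1],
\]
whose last map is the extension of $\xi$.

\begin{lemma}\label{middle}
The object $E_\xi$ is two-term. In $\T$ it is the middle term of the triangle $L\to E_\xi\to M\xrightarrow{\xi}L[1]$.
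\end{lemma}

\begin{proof}
We check \eqref{two}. Let $S$ be simple and let $j\geq2$. We have $\Hom(L,S[j])=0$, and $\Hom(M_{C_\xi},S[j])\cong\Hom(C_\xi,S[j+1])$. By Lemma \ref{dual}, the latter space vanishes for $j>2$.

It remains to see that the map $\Hom(L[2],S[3])\to\Hom(C_\xi,S[3])$ induced by $\eta$ is surjective. Its dual is $\Hom(\sigma^{-1}S,C_\xi)\to\Hom(\sigma^{-1}S,L[2])$. This map is injective because $\eta$ vanishes on no simple submodule.
\end{proof}

\begin{theorem}\label{category}
The category $\T$ is Hom-finite and Krull-Schmidt, and every object of $\T$ is isomorphic to a two-term object. The object $\Gamma$ is cluster-tilting, with endomorphism algebra $\Lambda$ and permutation $\pi$.
\end{theorem}

\begin{proof}
Let $\mathcal X$ be the class of objects isomorphic in $\T$ to a two-term object. It is closed under extensions by Lemma \ref{middle}, and it contains $P_i$ and $P_i[1]$. We show that it also contains $P_i[-1]$ and $P_i[2]$.

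The object $X=(\tau_{\leq-1}P_i)[-1]$ is isomorphic to $P_i[-1]$ in $\T$. For $j\geq2$ we have $\Hom(X,S[j])\cong\Hom(H^0P_i,S[j+2])=0$. So $X$ is two-term.

By Lemma \ref{dual}, the functor $\Hom(-,P_i[3])$ on modules is exact, so it is represented by an injective module $J$. The universal map $J\to P_i[3]$ defines a triangle $P_i[2]\to X'\to J\to P_i[3]$. Duality gives $\Hom(J,S[2])\cong D\Ext^1(\sigma^{-1}S,J)=0$. It also shows that $\Hom(P_i[3],S[3])\to\Hom(J,S[3])$ is bijective. Hence $X'$ satisfies \eqref{two}, and $X'\cong P_i[2]$ in $\T$.

It follows that $\mathcal X$ is closed under $[1]$ and $[-1]$, so it contains every object. By Lemma \ref{homs}, $\T$ is equivalent to the full subcategory of two-term objects of $\per\Gamma$. This subcategory is Hom-finite and Krull-Schmidt. The same lemma gives $\End_\T(\Gamma)=\Lambda$ and $\Hom_\T(\Gamma,\Gamma[1])=0$, so $\Gamma$ is cluster-tilting.

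Finally, for two-term $M$, apply Lemma \ref{homs} with $L=P_{\pi k}[1]$. We obtain natural isomorphisms
\[
\Hom_\T(M,P_{\pi k}[2])\cong\Hom(H^0M,P_{\pi k}[3])\cong D\Hom(P_{\pi k},\sigma H^0M)\cong D\Hom_\T(P_k,M),
\]
which is \eqref{perm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (i). Then $\Lambda$ is Gorenstein of dimension at most one by Section \ref{S2}, and it is $\pi$-balanced by Proposition \ref{necessary}. Lemma \ref{pair} gives (ii). Conversely, (ii) implies that $\Lambda$ is $\pi$-balanced by Lemma \ref{pair}, and Theorem \ref{category} applies.
\end{proof}

\section{The Caldero-Chapoton algebra has the Laurent phenomenon}\label{S7}

In this section $\Lambda$ is ${\rm id}$-balanced. To a decorated representation $(M,v)$ we attach a two-term object. It is the cone of a minimal projective presentation of the right module $DM$, plus $\bigoplus_iP_i[1]^{v_i}$. This gives a bijection on isomorphism classes, and from now on we regard decorated representations as two-term objects.

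Under this bijection, the $g$-vector of $Y$ is $-[Y]$, and subrepresentations correspond to quotients of $H^0Y$. By Proposition \ref{gor}, $[U]=C_Q\,\dv U$ for every module $U$. So
\begin{equation}\label{CCint}
\CC(Y)=\int_{H^0Y\twoheadrightarrow U}\mathbf y^{\dv U}\,\mathbf x^{[U]-[Y]}\,d\chi .
\end{equation}
For two-term $L$ and $M$ we have $\Hom(L,M[1])=\Hom(L,H^0M[1])$. Its dimension $e(L,M)$ equals $\hom(H^0L,H^0M)-[L]\cdot\dv H^0M=E(M,L)$.

The functor $\sigma$ is induced by an automorphism of $\Lambda$ that fixes the vertices. Let $M^\sigma$ be the two-term object with $H^0M^\sigma=\sigma^{-1}H^0M$ and the same decoration as $M$. This twist preserves classes, the function $e$, and the varieties of quotients. Lemma \ref{dual} gives a perfect pairing between $\Hom(L,M[1])$ and $\Hom(H^0M^\sigma,L[2])$. For $\varepsilon\in\Hom(L,M[1])$ and $\xi\in\E(M^\sigma,L)$, we write $\langle\varepsilon,\xi\rangle$ for the pairing of $\varepsilon$ with $p(\xi)$.

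We need the usual description of the quotients of an extension \cite{CC,P1}. Let $A\to Y\to N\to A[1]$ be a triangle of perfect objects without positive cohomology. A quotient $W$ of $H^0Y$ determines a pair $(U,V)$. Here $U$ is the image of $H^0A$ in $W$, and $V=W/U$ is a quotient of $H^0N$.

\begin{lemma}\label{adm}
A pair $(U,V)$ arises in this way if and only if the composite $N_V\to N\to A[1]\to U[1]$ vanishes. In that case the corresponding quotients $W$ form an affine space.
\end{lemma}

\begin{proof}
Pull the triangle back to $A\to Y'\to N_V\to A[1]$. Then $H^0Y'$ is the kernel of $H^0Y\to V$. Taking kernels, the quotients $W$ correspond to the maps $Y'\to U$ that extend $A\to U$. Such maps exist exactly when the composite vanishes, and they form an affine subspace of $\Hom(Y',U)$.
\end{proof}

\begin{proposition}\label{mult}
Let $L$ and $M$ be two-term, and let $\varepsilon\in\Hom(L,M[1])$ define the triangle $M\to Y_\varepsilon\to L\to M[1]$. Then
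\[
\CC(L)\,\CC(M)=\CC(Y_\varepsilon)+\int_{\{\xi\in\E(M^\sigma,L)\,:\,\langle\varepsilon,\xi\rangle=1\}}\mathbf y^{\dv C_\xi}\,\CC(E_\xi)\,d\chi .
\]
The integrand is constructible and takes finitely many values.
\end{proposition}

\begin{proof}
Write $M'=M^\sigma$ and $\E=\E(M',L)$. Fix quotients $U$ of $H^0L$ and $V$ of $H^0M$, and let $V'=\sigma^{-1}V$ be the corresponding quotient of $H^0M'$. Let $\E_{U,V}$ be the image of the natural map
\[
\Hom(M'_{V'},L_U[1])\to\E .
\]
We make three observations.

First, by Lemma \ref{adm}, the pair $(V,U)$ comes from a quotient of $H^0Y_\varepsilon$ if and only if $\varepsilon$ lies in the kernel of
\[
\Hom(L,H^0M[1])\to\Hom(L_U,V[1]).
\]
The dual of this map is $\Hom(V',L_U[2])\to\Hom(H^0M',L[2])$. Its image is $p(\E_{U,V})$, because $\Hom(M',L_U[2])=0$ makes the map $\Hom(M'_{V'},L_U[1])\to\Hom(V',L_U[2])$ surjective. So the pair comes from $Y_\varepsilon$ if and only if $\langle\varepsilon,\E_{U,V}\rangle=0$.

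Second, $\xi$ lies in $\E_{U,V}$ if and only if it extends to $M'_{V'}$ and its unique extension vanishes after composition with $L[1]\to U[1]$. The first condition says that $H^0M'\to C_\xi$ factors through $V'$. Given this, Lemma \ref{adm} shows that the second condition says that the pair $(U,\ker(V'\to C_\xi))$ comes from a quotient of $H^0E_\xi$. Since $[E_\xi]=[L]+[M]-[C_\xi]$, formula \eqref{CCint} gives
\[
\mathbf y^{\dv C_\xi}\,\CC(E_\xi)=\int_{\{(U,V)\,:\,\xi\in\E_{U,V}\}}\omega(U,V)\,d\chi,
\]
where $\omega(U,V)=\mathbf y^{\dv U+\dv V}\mathbf x^{[U]+[V]-[L]-[M]}$.

Third, the set $\{\xi\in\E_{U,V}:\langle\varepsilon,\xi\rangle=1\}$ is empty if $\langle\varepsilon,\E_{U,V}\rangle=0$, and it is a nonempty affine space otherwise.

Now $\CC(L)\CC(M)$ is the integral of $\omega$ over all pairs $(U,V)$. By the first observation, the pairs with $\langle\varepsilon,\E_{U,V}\rangle=0$ contribute $\CC(Y_\varepsilon)$. By the third, the remaining pairs contribute the integral of $\omega$ over
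\[
\mathcal Z=\{(\xi,U,V):\xi\in\E_{U,V},\ \langle\varepsilon,\xi\rangle=1\}.
\]
Integrating first over $(U,V)$ and using the second observation gives the formula.

It remains to check that $\mathcal Z$ is constructible. The diagram $H^0L\to H^0E_\xi\to H^0M'$ is obtained by applying $\Hom_\T(\Gamma,-)$ to the triangle of $\xi\colon\tau_{\le-1}M'\to L[1]$. On this triangle the functor can be computed as $\Hom(\tau_{\leq a}\Gamma,-)$, with $a\ll0$ independent of $\xi$. So $H^0E_\xi$ is a cohomology module of the cone of a map between two fixed dg $\Gamma$-modules. The map depends linearly on $\xi$, and both dg modules have finite-dimensional cohomology in each degree.

Split each of the two underlying complexes as its cohomology plus a contractible complex. Then $H^0E_\xi$ becomes a subquotient of a fixed finite-dimensional space. The defining subspaces, the action of the arrows and the two maps of the diagram are all described by matrices with entries polynomial in $\xi$. Thus the diagrams form algebraic families over a finite stratification of $\E$. By the second observation, $\mathcal Z$ is the image of the associated varieties of quotients over $\langle\varepsilon,\xi\rangle=1$. So it is constructible.
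\end{proof}

\begin{theorem}\label{laurent}
If $\Lambda$ is ${\rm id}$-balanced, then $\mathcal A^{\rm pr}_\Lambda$ and $\mathcal A_\Lambda$ have the Laurent phenomenon.
\end{theorem}

\begin{proof}
Let $Z=Z_1\oplus\dots\oplus Z_n$ be a cluster. By Lemma \ref{silting}(1), $Z_i^\sigma\cong Z_i$. So the number
\[
d(Y)=e(Z,Y)+e(Y,Z)
\]
satisfies $d(Y^\sigma)=d(Y)$. Lemmas \ref{dual} and \ref{homs} then give
\[
\dim\Hom_\T(Z,Y[1])=d(Y)=\dim\Hom_\T(Y,Z[1]),
\]
and in particular $\Hom_\T(Z,Z[1])=0$.

We show by induction on $d(Y)$ that $\CC(Y)$ is a Laurent polynomial in the $\CC(Z_i)$ with coefficients in $\mathbb Z[\mathbf y]$. If $d(Y)=0$, then $Y\in\add Z$ by Lemma \ref{silting}(2), and $\CC(Y)$ is a monomial in the $\CC(Z_i)$.

If $d(Y)>0$, there is a nonzero $\varepsilon\in\Hom(L,M[1])$, where $(L,M)$ is $(Z_i,Y)$ or $(Y,Z_i)$ for some $i$. Proposition \ref{mult} writes $\CC(Z_i)\CC(Y)$ as a finite $\mathbb Z[\mathbf y]$-linear combination of functions $\CC(Y')$. By Lemmas \ref{homs} and \ref{middle}, each $Y'$ is the middle term of a non-split triangle in $\T$. One end of this triangle is $Z_i$, and the other is $Y$ or $Y^\sigma$.

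If the triangle starts with $Z_i$, apply $\Hom_\T(-,Z[1])$ to it. If it ends with $Z_i$, apply $\Hom_\T(Z,-)$. In both cases the connecting map is nonzero. Since $\Hom_\T(Z,Z[1])=0$, we get $d(Y')<d(Y)$. This completes the induction, and setting $\mathbf y=1$ gives the assertion for $\mathcal A_\Lambda$.
\end{proof}

\section{The Laurent phenomenon forces the symmetry}\label{S8}

Now $\Lambda$ is again arbitrary. We first show that the Laurent phenomenon makes the defect non-negative, and then that a non-negative defect must vanish.

For an exact sequence $0\to A\to B\to C\to0$, consider the connecting maps
\[
\partial\colon\Ext^1(S_k,C)\to\Ext^2(S_k,A),\qquad\partial'\colon\Ext^1(A,S_k)\to\Ext^2(C,S_k).
\]
The long exact sequences give
\begin{equation}\label{add}
\delta_k(A)+\delta_k(C)-\delta_k(B)=\rk\partial-\rk\partial' .
\end{equation}

\begin{proposition}\label{nonneg}
Suppose that $Q$ has no loops. Assume either that $\mathcal A^{\rm pr}_\Lambda$ has the Laurent phenomenon, or that $C_Q$ is invertible and $\mathcal A_\Lambda$ has it. Then $\delta_k(M)\geq0$ for all $M$ and $k$.
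\end{proposition}

\begin{proof}
We have $\Ext^1(S_k,S_k)=0$ and $\delta_k(S_k)=0$. Let $M'$ be the smallest submodule of $M$ with $M/M'\in\add S_k$, and let $0\to S_k^m\to N\to M'\to0$ be the universal extension. Then $\Hom(N,S_k)=0=\Ext^1(N,S_k)$.

For the sequence $0\to M'\to M\to M/M'\to0$ the map $\partial$ vanishes. For the universal extension the map $\partial'$ vanishes. So \eqref{add} gives
\[
\delta_k(M)\geq\delta_k(M')\geq\delta_k(N)=(g(N)+C_Q\,\dv N)_k .
\]

Put $\hat y_j=y_j\prod_ix_i^{c_{ij}}$, with $y_j=1$ in the coefficient-free case. The representation $S_k$ forms a cluster with the decorated representations whose Caldero-Chapoton functions are the $x_j$, $j\neq k$. Let $R$ be the ring of Laurent polynomials in these $x_j$ and in the coefficients. Then $\hat y_k\in R$, and $\CC(S_k)$ is a unit of $R$ times $(1+\hat y_k)/x_k$. The Laurent phenomenon therefore implies that, for $r>0$, the coefficient of $x_k^{-r}$ in $\CC(N)$ is divisible by $(1+\hat y_k)^r$ in $R$.

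In both cases of the hypothesis, the exponents of the monomials $\hat y_j$ are linearly independent. So the Laurent polynomial ring has a $\mathbb Q$-grading in which all monomials are homogeneous, $\hat y_k$ has degree $0$, and the other $\hat y_j$ have degree $1$. The divisibility passes to the homogeneous components of $\CC(N)$.

Since $\Hom(N,S_k)=0$, no proper subrepresentation of $N$ contains $N_j$ for all $j\neq k$. So the component of highest degree is a single monomial, in which $x_k$ has exponent $\delta_k(N)$. A monomial is not divisible by $1+\hat y_k$. Hence $\delta_k(N)\geq0$.
\end{proof}

The next proposition holds for any quiver, with or without loops.

\begin{proposition}\label{zero}
If $\delta_k(M)\geq0$ for all $M$ and $k$, then $\delta$ vanishes identically.
\end{proposition}

\begin{proof}
Since $C_Q$ is skew-symmetric, \eqref{AR} gives
\[
\dv M\cdot\delta(M)=\hom(\tau^-M,M)-\hom(M,\tau M).
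\]
Take $M=D\Lambda$. The left side is non-negative and $\tau^-D\Lambda=0$. So $\delta(D\Lambda)=0$ and $\Hom(D\Lambda,\tau D\Lambda)=0$. The second equality says that $D\Lambda$ has projective dimension at most one \cite[IV.2.7]{ASS}.

As $D\Lambda$ has $n$ non-isomorphic summands and no self-extensions, it is a tilting module. So $\Lambda$ has injective dimension at most one, that is, $\Hom(\tau^-\Lambda,\Lambda)=0$. Taking $M=\Lambda$ now gives $\delta(\Lambda)=0$.

Put $S=\bigoplus_kS_k$, and write $|\delta|=\sum_k\delta_k$. Apply \eqref{add} to the sequences
\[
0\to\Omega S\to\Lambda\to S\to0,\qquad0\to S\to D\Lambda\to\Omega^{-1}S\to0 .
\]
We have $\Ext^j(-,\Lambda)=0=\Ext^j(D\Lambda,-)$ for $j\geq2$. So in both sequences the maps $\partial$ and $\partial'$ are surjective, and
\begin{align*}
|\delta|(\Omega S)+|\delta|(S)&=\ext^2(S,\Omega S)-\ext^2(S,S),\\
|\delta|(S)+|\delta|(\Omega^{-1}S)&=\ext^2(S,S)-\ext^2(\Omega^{-1}S,S).
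\end{align*}
The same vanishing gives $\Ext^2(S,\Omega S)\cong\Ext^3(\Omega^{-1}S,\Omega S)\cong\Ext^2(\Omega^{-1}S,S)$. So the two right sides add up to zero. All terms on the left are non-negative, and hence $\delta(\Omega S)=0$.

Finally, let $M$ be arbitrary. Choose an exact sequence $0\to K\to B\to M\to0$ in which $B\to M$ is a right $\add(\Lambda\oplus\Omega S)$-approximation. Then $\delta(B)=0$. The functor $\Ext^1(S_k,-)$ is a quotient of $\Hom(\Omega S_k,-)$. So $\Ext^1(S_k,B)\to\Ext^1(S_k,M)$ is surjective, which means that $\partial=0$. By \eqref{add}, $\delta_k(K)+\delta_k(M)\leq0$. Therefore $\delta_k(M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{defect}, (b) says that $\Lambda$ is ${\rm id}$-balanced. This is equivalent to (d) by Proposition \ref{necessary} and Theorem \ref{category}. Condition (d) implies that $\Lambda$ is Gorenstein of dimension at most one, so Lemma \ref{pair} gives the equivalence with (c).

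These conditions imply the Laurent phenomenon by Theorem \ref{laurent}. The converse statements follow from Propositions \ref{nonneg} and \ref{zero}.
\end{proof}

\section{Examples}\label{S9}

\begin{example}
Let $Q$ be $1\xrightarrow{a}2\xrightarrow{b}3$, with the relation $ba=0$. Let $M$ be the indecomposable representation of dimension vector $(0,1,1)$. Then $g(M)=(0,0,-1)$ and $\delta_1(M)=-1$, and
\[
\CC(M)=\frac1{x_3}+\frac{y_3}{x_2x_3}+\frac{y_2y_3}{x_1x_2}.
\]
The coefficient of $x_1^{-1}$ is not divisible by $1+y_1x_2$. So $\CC(M)$ is not a Laurent polynomial in the cluster $\{\CC(S_1),x_2,x_3\}$.

Now add an arrow $c\colon3\to1$ with $cb=ac=0$. The resulting algebra is Jacobian, so it satisfies (b). The function of $M$ becomes
\[
\frac1{x_3}+\frac{y_3x_1}{x_2x_3}+\frac{y_2y_3}{x_2},
\]
and the pole in $x_1$ has disappeared.
\end{example}

\begin{example}\label{E2}
Let $Q$ be the oriented cycle with two vertices, and let $I=\m^2$. This algebra is self-injective. The shift of its singularity category exchanges $S_1$ and $S_2$, and the Serre functor fixes them. So Theorem \ref{T1} applies with $\pi$ equal to the transposition, and condition (c) fails.

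The injective envelope of $S_1$ has Caldero-Chapoton function $(1+y_1+y_1y_2)/x_1$. This is not a Laurent polynomial in $x_2$ and $\CC(S_1)=x_2(1+y_1)/x_1$, in agreement with Theorem \ref{T2}.

On the other hand, $C_Q=0$. Without coefficients, the function of each indecomposable is a positive multiple of $\mathbf x^g$, and the $g$-vectors of every cluster form a basis of $\mathbb Z^2$. So $\mathcal A_\Lambda$ has the Laurent phenomenon. The invertibility of $C_Q$ therefore cannot be omitted from the last sentence of Theorem \ref{T2}.
\end{example}

\end{document}
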